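\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ws}{\mathsf{WP}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\bfseries A Short Proof of the Characterization of\\
Polynomial Recurrence in Weyl Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez proved that measurable and topological recurrence along $r$
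essentially distinct polynomials agree in Weyl systems, and that both amount to
recurrence in Kronecker systems along $r$ independent polynomials. We give an
elementary proof of this theorem and of its version for systems of a given step.
We describe the Weyl polynomials by a functional equation, and show that when
they tend to zero modulo one, the multicorrelations converge to an integral over
a compact group containing the diagonal. No Szemer\'edi-type theorem, Ramsey
theory or characteristic factor is needed.
\end{abstract}

\section{Introduction}

By Poincar\'e's theorem, a set of positive measure in a measure-preserving system
returns to itself. Furstenberg \cite{F77} obtained simultaneous returns at times
$n,2n,\ldots,rn$. Bergelson and Leibman \cite{BL} obtained them at times
$p_1(n),\ldots,p_r(n)$, where the polynomials $p_i\in\Q[n]$ vanish at $0$ and are
\emph{integral}, meaning that they map $\Z$ to $\Z$. One may then ask from which
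sets the parameter $n$ can be drawn.

Throughout, $P=\{p_1,\ldots,p_r\}$ is a set of integral polynomials with zero
constant term, and $p_0=0$. The polynomials are \emph{essentially distinct} if
$p_i-p_j$ is nonconstant for $0\le i<j\le r$. We call $R\subseteq\N$ a set of
\emph{$P$-measurable recurrence} for a system $(X,\mu,T)$ if, whenever
$\mu(E)>0$,
\[
 \mu\Big(\bigcap_{i=0}^r T^{-p_i(n)}E\Big)>0
 \quad\text{for infinitely many }n\in R.
\]
We call it a set of \emph{$P$-topological recurrence} if, whenever $E$ is open
and nonempty, the same intersection is nonempty for infinitely many $n\in R$.
Recurrence for a class of systems means recurrence for each of its members.

For general systems the two notions differ already when $P=\{n\}$, by an example
of K\v{r}\'{\i}\v{z} \cite{Kriz}. More can be said about Weyl systems, the ergodic
unipotent affine maps of compact abelian Lie groups. Frantzikinakis, Lesigne and
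Wierdl \cite{FLW} used them to separate recurrence along progressions of
different lengths. Bergelson, Leibman and Lesigne \cite{BLL} described their
polynomial orbits, and Host, Kra and Maass \cite{HKM} studied when multiple
topological recurrence lifts from one step to the next. Hern\'andez then
determined all their sets of polynomial recurrence in terms of rotations.

\begin{thmx}[{\cite[Theorem A]{H}}]\label{A}
Suppose that $p_1,\ldots,p_r$ are essentially distinct. There is a set
$Q=\{q_1,\ldots,q_r\}$ of rationally independent integral polynomials for which
these three properties of a set $R\subseteq\N$ are equivalent:
\begin{enumerate}
\item $P$-measurable recurrence for Weyl systems;
\item $P$-topological recurrence for Weyl systems;
\item $Q$-recurrence, measurable or topological, for Kronecker systems.
\end{enumerate}
\end{thmx}

The set $Q$ is a basis of the space $\ws(P)$ of \emph{Weyl polynomials}, which was
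introduced in \cite{H} by means of matrices from \cite{BLL}. We work with another
description: $u$ is a Weyl polynomial if there are real polynomials
$F_1,\ldots,F_r$ such that
\begin{equation}\label{eq:def}
 u(n)=\sum_{i=1}^r\big(F_i(x+p_i(n))-F_i(x)\big)\qquad\text{for all }x,n.
\end{equation}
Requiring $\deg F_i\le d$ defines the subspace $\ws_d(P)$. Theorem \ref{A}
follows from the equality $\dim\ws(P)=r$ and the next, more precise, statement.

\begin{thmx}[{\cite[Theorem 4.8]{H}}]\label{B}
Let $d\in\N$, and let $Q$ be a basis of $\ws_d(P)$ made of integral polynomials.
These three properties of a set $R\subseteq\N$ are equivalent:
\begin{enumerate}
\item $P$-measurable recurrence for $d$-step Weyl systems;
\item $P$-topological recurrence for $d$-step Weyl systems;
\item $Q$-recurrence for Kronecker systems.
\end{enumerate}
\end{thmx}

The only earlier proof we know of is the one in \cite{H}. To go from (3) to (1),
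it reduces to connected systems and then to products of standard skew products,
and expands the multicorrelation sequence in polynomial phases. Positivity comes
from the IP polynomial Szemer\'edi theorem of Bergelson and McCutcheon \cite{BM},
applied along an IP set built with Hindman's theorem. The number $r$ in Theorem
\ref{A} comes from the theory of Weyl complexity \cite{BLL}, whose finiteness is
deduced there from the theorems of Host--Kra \cite{HK} and Leibman \cite{L05} on
characteristic factors.

Here the dimension is computed by rank--nullity and a Vandermonde determinant.
The implication from (3) to (1) rests on the following limit formula, which we
prove directly in the given system. Its right-hand side is positive simply
because translation is continuous in $L^1$.

\begin{thmx}\label{C}
Let $(X,\mu,T)$ be a $d$-step Weyl system, and let $Z$ be a connected component
of $X$, viewed as a torus. There are a countable set $C\subseteq\ws_d(P)$ and a
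closed subgroup $H\le Z^{r+1}$ containing the diagonal, with the following
property. If $R'\subseteq\N$ is infinite and $\norm{u(n)}\to0$ along $R'$ for
each $u\in C$, then for every Borel set $E\subseteq Z$,
\[
 \lim_{n\to\infty,\ n\in R'}\mu\Big(\bigcap_{i=0}^r T^{-p_i(n)}E\Big)
 =\mu(Z)\,m_H(E^{r+1}).
\]
\end{thmx}

Several ingredients have earlier sources. From \cite{H} we keep the observation
that a correlation of characters is either eventually zero or a Weyl polynomial
phase, as well as the use of skew products to pass from (2) to (3). Equation
\eqref{eq:def} with $u=0$ defines the algebraic relations through which Kuca
\cite{Kuca} described Weyl complexity. Our proof that they form a
finite-dimensional space is the classical argument for Bol's bound on the rank of
a planar web; see \cite{PP}. Comparing the moving diagonal with translates of one
larger homogeneous space is an idea from Leibman's work on correlation sequences
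\cite{L15}, and the positivity argument is the one Furstenberg \cite{F77} used
for rotations. All that we need from these sources is proved below. Apart from
basic facts on compact abelian groups, we quote only Weyl's theorem \cite{Weyl}:
if a nonconstant real polynomial $g$ has irrational leading coefficient, then
$\frac1N\sum_{t=1}^N e(g(t))\to0$.

Section \ref{sec2} records how polynomials arise in Kronecker and Weyl systems.
In Section \ref{sec3} we compute the dimension of $\ws(P)$ and prove Theorem
\ref{C}. Theorems \ref{B} and \ref{A} are deduced in Section \ref{sec4}.

\subsection{Notation}
We write $\T=\R/\Z$ and $e(t)=e^{2\pi\mathbf{i}t}$, and $\norm{t}$ is the distance
from $t$ to $\Z$. The Haar probability measure of a compact group $G$ is $m_G$.

\section{Preliminaries}\label{sec2}

\subsection{Kronecker systems}
A \emph{Kronecker system} is an ergodic rotation of a compact abelian Lie group.
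Recurrence in such systems is a Diophantine condition.

\begin{defn}\label{def:bohr}
Let $V\subseteq\R[n]$ be a vector space. A set $R\subseteq\N$ is \emph{Bohr
recurrent along $V$} if, for every finite $C\subseteq V$ and $\epsilon>0$,
infinitely many $n\in R$ satisfy $\norm{u(n)}<\epsilon$ for all $u\in C$.
\end{defn}

In this case a diagonal argument gives, for every countable $C\subseteq V$, an
infinite set $R'\subseteq R$ along which $\norm{u(n)}\to0$ for each $u\in C$.

\begin{lemma}\label{kronecker}
Let $Q=\{q_1,\ldots,q_s\}$ be a set of integral polynomials with real span $V$.
For Kronecker systems, $Q$-measurable and $Q$-topological recurrence are both
equivalent to Bohr recurrence along $V$.
\end{lemma}

\begin{proof}
Measurable recurrence implies topological recurrence because Haar measure has
full support.

Assume that $R$ is a set of topological recurrence, and take finitely many
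$u_j=\sum_i\beta_{ij}q_i\in V$. View $\beta=(\beta_{ij})$ as a point of a torus
with the maximum metric. The rotation by $\beta$ of $\overline{\Z\beta}$ is a
Kronecker system. Recurrence of an open set of diameter less than $\epsilon/s$
gives infinitely many $n\in R$ with $\norm{q_i(n)\beta_{ij}}<\epsilon/s$ for all
$i,j$, and hence $\norm{u_j(n)}<\epsilon$ for all $j$.

Finally, assume Bohr recurrence. Given a Kronecker system, embed its group in a
torus, so that it is the rotation by some $\tau=(\tau_j)$. Applying the
hypothesis to the polynomials $\tau_jq_i$, we get $q_i(n)\tau\to0$ for all $i$
along an infinite subset of $R$. Measurable recurrence follows from the
continuity of translation in $L^1$.
\end{proof}

\subsection{Weyl systems}
Two descriptions of a \emph{$d$-step Weyl system} are used in \cite{H}. In both,
$\mu$ is the Haar measure and $(X,\mu,T)$ is ergodic.
\begin{enumerate}
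\item[(a)] $X$ is a compact abelian Lie group and $Tx=Ux+a$, where the
automorphism $U$ satisfies $(U-I)^d=0$ on the identity component of $X$.
\item[(b)] $T$ is a translation of a compact nilmanifold $X=G/\Gamma$, where $G$
is nilpotent of step at most $d$ and its identity component $G_0$ is abelian.
\end{enumerate}
A \emph{Weyl system} is a $d$-step Weyl system for some $d$; it need not be
connected. Our proofs are valid under either convention, because the first lemma
below applies to both kinds of system and the second produces a system that is of
both kinds.

\begin{lemma}\label{flow}
Each connected component $Z$ of a $d$-step Weyl system $(X,\mu,T)$ can be
identified with a torus $\T^D$, $D\ge0$, so that $\mu|_Z=\mu(Z)m_Z$ and the
following holds. There are $l\in\N$ and polynomial maps
$A:\R\to\R^{D\times D}$ and $\gamma:\R\to\R^D$ of degree at most $d$, with
$A(0)=I$ and
\begin{equation}\label{eq:cocycle}
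 \gamma(x+t)=A(t)\gamma(x)+\gamma(t)\qquad(x,t\in\R),
\end{equation}
such that for $t\in l\Z$ the matrix $A(t)$ has integer entries and
$T^tz=A(t)z+\gamma(t)$ on $Z$.
\end{lemma}

\begin{proof}
There are finitely many components, so $T^lZ=Z$ for some $l\in\N$. We first check
that $Z$ is a torus on which $T^lz=Bz+b$ with $(B-I)^d=0$. In case (a), $Z$ is a
coset of the identity component, and $B=U^l$. In case (b), $Z$ is an orbit
$G_0y$, hence a compact quotient of the connected abelian group $G_0$. If $T^l$
is the translation by $\sigma$, then $T^l(gy)=(\sigma g\sigma^{-1})\sigma y$.
So $T^l$ is affine, and $B-I$ is induced by $g\mapsto\sigma g\sigma^{-1}g^{-1}$,
whose $d$-th iterate is trivial. In both cases $\mu|_Z$ is translation invariant.

Lift $b$ to $\R^D$. The matrix
$M=\left(\begin{smallmatrix}B&b\\0&1\end{smallmatrix}\right)$ satisfies
$(M-I)^{d+1}=0$. Therefore
\[
 \begin{pmatrix}A(t)&\gamma(t)\\0&1\end{pmatrix}:=\exp\Big(\frac tl\log M\Big)
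\]
is a polynomial in $t$ of degree at most $d$, equal to $M^{t/l}$ for $t\in l\Z$.
It is a one-parameter group, which gives \eqref{eq:cocycle}.
\end{proof}

Conversely, every polynomial can be read off an orbit of a Weyl system. This is
Furstenberg's skew product construction \cite{F81}, with a cyclic factor added.

\begin{lemma}\label{model}
Let $\mathcal F$ be a finite set of real polynomials of degree at most $d$. There
is a minimal $d$-step Weyl system $(Y,m_Y,S)$ such that each $F\in\mathcal F$
satisfies $F(t)=f(S^t0)\bmod1$ for some continuous $f:Y\to\T$ and all $t\in\Z$.
\end{lemma}

\begin{proof}
Expand the polynomials in the basis $\binom tk$, $0\le k\le d$. Choose a basis
$1,\alpha_1,\ldots,\alpha_s$ of the $\Q$-span of $1$ and all the coefficients.
After dividing $\alpha=(\alpha_1,\ldots,\alpha_s)$ by a common denominator, we
can write each $F\in\mathcal F$ as
\[
 F(t)=F(0)+\rho(t)+\sum_{k=1}^d\binom tk c_k\cdot\alpha,
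 \qquad \rho\in\Q[t],\quad c_k\in\Z^s.
\]
Let $N$ be a common period of the sequences $\rho(t)\bmod1$. On
$Y=\Z/N\Z\times(\T^s)^d$ put
\[
 S(y_0,y_1,\ldots,y_d)=(y_0+1,\ y_1+\alpha,\ y_2+y_1,\ \ldots,\ y_d+y_{d-1}).
\]
Then $S^t0=\big(t,\binom t1\alpha,\ldots,\binom td\alpha\big)$, so we may take
$f(y)=F(0)+\rho(y_0)+\sum_{k=1}^d c_k\cdot y_k$.

For any $y$ and $k\ge1$, the $k$-th coordinate of $S^ty$ is $\binom tk\alpha$
plus terms of lower degree in $t$. So a nontrivial character of $Y$ either
depends only on $y_0$, or takes the values $e(g(t))$ along the orbit, where $g$
is nonconstant with irrational leading coefficient. In both cases its average
along the orbit is zero. Thus every orbit is equidistributed, and $S$ is minimal
and ergodic. Its linear part $U$ satisfies $(U-I)^d=0$ on $Y$, so the system is
of kind (a), and also of kind (b) with $G=Y\rtimes\langle U\rangle$ and
$\Gamma=\langle U\rangle$.
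\end{proof}

\section{The Weyl polynomials}\label{sec3}

\subsection{Definition and dimension}
For $F=(F_1,\ldots,F_r)\in\R[x]^r$, write $\deg F=\max_i\deg F_i$ and
\[
 \Phi F(x,n)=\sum_{i=1}^r\big(F_i(x+p_i(n))-F_i(x)\big)\in\R[x,n].
\]

\begin{defn}
We set $\ws_d(P)=\{\Phi F:\deg F\le d\}\cap\R[n]$ and
$\ws(P)=\bigcup_{d}\ws_d(P)$.
\end{defn}

These vector spaces increase with $d$, and their elements vanish at $0$. They
contain each $p_i$: take $F_i=x$ and $F_j=0$ for $j\neq i$. Since $\Phi$ is a
linear map defined over $\Q$, each $\ws_d(P)$ has a basis in $\Z[n]$.

\begin{remark}
This is the space $\ws_d(P)$ of \cite{H}. There it is the set of $u$ such that
$v^T\Lambda_d=(u,0,\ldots,0)$ for some $v\in\R^{dr}$. The matrix $\Lambda_d$ has
rows $(k,i)$ with $1\le k\le d$, $1\le i\le r$, and columns $0\le j<d$; its entry
is $\binom{p_i}{k-j}$ if $k>j$ and $0$ otherwise. For
$F_i=\sum_{k=1}^dv_{k,i}\binom xk$, Vandermonde's identity gives
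$\Phi F=\sum_j(v^T\Lambda_d)_j\binom xj$. The two definitions therefore agree.
\end{remark}

\begin{prop}\label{dimension}
If $p_1,\ldots,p_r$ are essentially distinct, then $\dim\ws(P)=r$.
\end{prop}

\begin{proof}
We first show that $K=\ker\Phi$ is finite-dimensional. By hypothesis there is
$a\in\R$ such that the numbers $c_i=p_i'(a)$, $1\le i\le r$, are distinct and
nonzero. Given $0\ne F\in K$, let $k$ be the least of the orders of vanishing of
$F_i$ at $p_i(a)$. Thus
\[
 F_i(p_i(a)+t)=b_it^k+O(t^{k+1}),\qquad (b_1,\ldots,b_r)\ne0.
\]
The polynomial $\sum_iF_i(x+p_i(a+h))=\sum_iF_i(x)$ does not depend on $h$. Hence
neither does its homogeneous part of degree $k$ in $(x,h)$, which is
$\sum_ib_i(x+c_ih)^k$. This means that
\[
 \sum_{i=1}^rb_ic_i^j=0\qquad(1\le j\le k).
\]
The Vandermonde matrix $(c_i^j)_{1\le i,j\le r}$ is invertible, so $k<r$.
Consequently the linear map sending $F$ to the $r^2$ numbers
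$F_i^{(j)}(p_i(a))$, $0\le j<r$, is injective on $K$.

Now let $\widetilde K=\{F:F'\in K\}$. Since $\partial_x\Phi F=\Phi(F')$, this is
exactly the set of $F$ for which $\Phi F$ does not depend on $x$. So $\Phi$ maps
$\widetilde K$ onto $\ws(P)$, with kernel $K$. Differentiation maps
$\widetilde K$ onto $K$, with kernel the space $\R^r$ of constant tuples. Hence
$\dim\ws(P)=\dim\widetilde K-\dim K=r$.
\end{proof}

\begin{ex}
The proof shows that the Weyl polynomials are found by integrating the elements
of $K$. For $P=\{n,2n,n^2\}$, the space $K$ contains $(1,0,0)$, $(-2x,x,0)$ and
$(-2x^2,x^2,-2x)$; see \cite{Kuca}. Integrating these and applying $\Phi$ gives
$n$, $n^2$ and $2n^3-n^4$. They form a basis of $\ws(P)$, in agreement with
\cite{H}.
\end{ex}

\subsection{Limits of polynomial multicorrelation sequences}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Z=\T^D$, $l$, $A$ and $\gamma$ be as in Lemma \ref{flow}. We identify the
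characters of $Z^{r+1}$ with tuples $k=(k_0,\ldots,k_r)$ of row vectors in
$\Z^D$, and attach to each the polynomials
\[
 w_k(n)=\sum_{i=0}^rk_iA(p_i(n)),\qquad u_k(n)=\sum_{i=0}^rk_i\gamma(p_i(n)).
\]
Let $L$ be the group of those $k$ for which $w_k$ vanishes identically, and let
$H\le Z^{r+1}$ be its annihilator. For $k\in L$ we have $\sum_ik_i=w_k(0)=0$, so
$H$ contains the diagonal. The same equality and \eqref{eq:cocycle} show that,
for $k\in L$ and $F=(k_1\gamma,\ldots,k_r\gamma)$,
\[
 \Phi F(x,n)=\sum_{i=0}^rk_i\gamma(x+p_i(n))=w_k(n)\gamma(x)+u_k(n)=u_k(n).
\]
Thus the countable set
\[
 C=\{p_1/l,\ldots,p_r/l\}\cup\{u_k:k\in L\}
\]
is contained in $\ws_d(P)$.

Let $R'$ be as in the statement. For large $n\in R'$ we have
$\norm{p_i(n)/l}<1/l$, so $l$ divides every $p_i(n)$. For these $n$, let
$\lambda_n$ be the measure on $Z^{r+1}$ obtained as the image of $m_Z$ under
$z\mapsto(T^{p_0(n)}z,\ldots,T^{p_r(n)}z)$. The integral of the character $k$
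against $\lambda_n$ is
\[
 \int_Ze\big(w_k(n)z+u_k(n)\big)\,dm_Z(z)=
 \begin{cases}e(u_k(n))&\text{if }w_k(n)=0,\\0&\text{otherwise.}\end{cases}
\]
If $k\in L$, this tends to $1$ along $R'$. If $k\notin L$, it is eventually $0$,
because $w_k$ has finitely many zeros. By duality, these limits are the Fourier
coefficients of $m_H$. Hence $\lambda_n\to m_H$ weakly along $R'$.

All marginals of $\lambda_n$ equal $m_Z$, and so the same is true of $m_H$. Given
a Borel set $E\subseteq Z$ and $\epsilon>0$, choose a continuous $f:Z\to[0,1]$
with $\int|f-1_E|\,dm_Z<\epsilon$. Replacing $1_E$ by $f$ one coordinate at a
time gives
\[
 \Big|\lambda(E^{r+1})-\int f(z_0)\cdots f(z_r)\,d\lambda\Big|\le(r+1)\epsilon
\]
both for $\lambda=\lambda_n$ and for $\lambda=m_H$. It follows that
$\lambda_n(E^{r+1})\to m_H(E^{r+1})$. This is the claim, since
$\mu\big(\bigcap_iT^{-p_i(n)}E\big)=\mu(Z)\lambda_n(E^{r+1})$.
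\end{proof}

\section{Recurrence in Weyl systems}\label{sec4}

\subsection{A sufficient condition for measurable recurrence}

\begin{prop}\label{sufficient}
If $R$ is Bohr recurrent along $\ws_d(P)$, then it is a set of $P$-measurable
recurrence for every $d$-step Weyl system $(X,\mu,T)$.
\end{prop}

\begin{proof}
Let $\mu(E)>0$. After shrinking $E$, we may assume that it lies in one component
$Z$. Take $C$ and $H$ from Theorem \ref{C}, and an infinite set $R'\subseteq R$
along which $\norm{u(n)}\to0$ for each $u\in C$. It suffices to show that
$m_H(E^{r+1})>0$. The measure $m_H$ is invariant under translation by
$(z,\ldots,z)$ for every $z\in Z$. Averaging over $z$ gives
\[
 m_H(E^{r+1})=\int_Hm_Z\big((E-h_0)\cap\cdots\cap(E-h_r)\big)\,dm_H(h).
\]
The integrand is nonnegative and continuous in $h$, and equals $m_Z(E)>0$ at
$h=0$. Since $m_H$ has full support in $H$, the integral is positive.
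\end{proof}

\subsection{A necessary condition for topological recurrence}

\begin{prop}\label{necessary}
If $R$ is a set of $P$-topological recurrence for $d$-step Weyl systems, then it
is Bohr recurrent along $\ws_d(P)$.
\end{prop}

\begin{proof}
Fix a finite set $C\subseteq\ws_d(P)$ and $\epsilon>0$. Write each $u\in C$ in
the form \eqref{eq:def} with $\deg F_i\le d$, and apply Lemma \ref{model} to all
the polynomials $F_i$ that occur. We obtain one minimal system $(Y,S)$ and
finitely many continuous functions $f_i$. Let $\Omega\subseteq Y$ be a nonempty
open set on which each of them oscillates by less than $\epsilon/r$.

For infinitely many $n\in R$, the open set $\bigcap_{i=0}^rS^{-p_i(n)}\Omega$ is
nonempty, and so contains $S^x0$ for some $x\in\Z$. For such $n$ and $x$, and
each $u\in C$, equation \eqref{eq:def} gives
\[
 \norm{u(n)}\le\sum_{i=1}^r\norm{f_i(S^{x+p_i(n)}0)-f_i(S^x0)}<\epsilon.
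 \qedhere
\]
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{B}]
Haar measure has full support, so (1) implies (2). By Lemma \ref{kronecker},
property (3) says that $R$ is Bohr recurrent along $\ws_d(P)$. Thus (2) implies
(3) by Proposition \ref{necessary}, and (3) implies (1) by Proposition
\ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{dimension}, the union of the increasing spaces $\ws_d(P)$ has
dimension $r$. Hence there is $d_0$ with $\ws_d(P)=\ws(P)$ for all $d\ge d_0$.
Let $Q=\{q_1,\ldots,q_r\}\subseteq\Z[n]$ be a basis of this space. Its elements
vanish at $0$ and are rationally independent. Every Weyl system is a $d$-step
Weyl system for some $d\ge d_0$, so the result follows by applying Theorem
\ref{B}, with this $Q$, to each $d\ge d_0$.
\end{proof}

\end{document}
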